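# Domino tableaux and self-evacuation by a one-line induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of the theorem of Berenstein and Kirillov that an explicit product of Bender–Knuth involutions maps the semi-standard domino tableaux of a given shape and weight bijectively onto the corresponding self-evacuating tableaux. The proof assumes no property of evacuation beyond its definition, not even that it is an involution. We also shorten the construction of their symmetric group action on domino tableaux, and show that a Coxeter presentation they suggested fails for $n\ge 6$.

## 0. Introduction

Domino tableaux appear when a Schur polynomial is evaluated at variables that come in pairs $x,-x$. They also count the *self-evacuating* tableaux, the fixed points of Schützenberger's evacuation $\mathbf S$. This was conjectured by Stanley for standard tableaux and proved in general by Stembridge, using canonical bases.

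**Theorem 0.1** ([11]). *For every shape $\lambda$, there are as many domino tableaux of weight $\beta'=(\beta_1,\dots,\beta_{\lceil n/2\rceil})$ as self-evacuating tableaux of weight $\beta=(\beta_1,\dots,\beta_{\lceil n/2\rceil},\beta_{\lfloor n/2\rfloor},\dots,\beta_1)$.*

Bijections for standard tableaux come from the work of Fomin [4] and van Leeuwen [9, §2.3], and the semi-standard case with $n$ even is treated in [7]. Berenstein and Kirillov [2] gave a bijection for all $n$. They identified domino tableaux with the fixed points of an involution $\mathbf D$, and found an explicit $\mathbf P$ with $\mathbf S=\mathbf P\mathbf D\mathbf P^{-1}$. This strategy and the maps $\mathbf D$, $\mathbf P$ are theirs. What we simplify is the proof that $\mathbf P$ works (Theorem 1.2).

The earlier elementary arguments known to us all go through a symmetry of evacuation. Van Leeuwen constructs a doubly indexed array of partitions and studies when it is symmetric. Berenstein and Kirillov first rearrange the word defining $\mathbf S_n$ into a second factorization, $\mathbf S_n=\mathbf S_{n-1}p_{n-1}^{-1}$ in the notation of Section 1. This step, left there to the reader, is equivalent to Schützenberger's theorem that all $\mathbf S_n$ are involutions. They then use both factorizations to pass from $n-2$ to $n$. Stanley's version [10, Lemma 3.2] performs the rearrangement inside the inductive step.

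These proofs are already short, but the symmetry is not needed. We compare the conjugating maps for *consecutive* values of $n$ and observe that $\mathbf P_n=\mathbf P_{n-1}\mathbf D_n$. The step from $n-1$ to $n$ then takes one line. The word defining $\mathbf S$ is never rearranged, the parities of $n$ are not separated, and $\mathbf S^2=1$ comes out as a consequence.

The second result of [2] is an action of the symmetric group $\mathfrak S_{\lfloor n/2\rfloor}$ on domino tableaux, whose relations are verified there by a series of computations with words. We show that its generators lie in a copy of $\mathfrak S_n$, so the relations can be read off from permutations. This also settles a conjecture of [2] in the negative (Corollary 1.7).

Section 1 states the results and proves Theorem 1.2. Section 2 treats the group action. The Appendix gives the definitions and the translation between dominoes and fixed points. Theorems are numbered as in the arXiv version of [2].

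## 1. Main results

Let $\mathrm{Tab}_n$ be the set of semi-standard tableaux with entries in $\{1,\dots,n\}$, and let $\mathrm{Tab}_\lambda(\alpha)$ consist of those of shape $\lambda$ and weight $\alpha$. The Bender–Knuth involution $t_i$, for $1\le i<n$, preserves the shape and exchanges coordinates $i$ and $i+1$ of the weight. These maps satisfy
$$t_i^2=1,\qquad t_it_j=t_jt_i\quad\text{for }|i-j|>1 \tag{1.1}$$
(see the Appendix). In a product of maps the rightmost factor acts first.

Put $p_i=t_1t_2\cdots t_i$ and, for $0\le m\le n$,
$$\mathbf D_m=t_{m-1}t_{m-3}\cdots,\qquad \mathbf P_m=p_{m-1}p_{m-3}\cdots,\qquad \mathbf S_m=p_{m-1}p_{m-2}\cdots p_1. \tag{1.2}$$
Each product continues while the subscripts are positive. Empty products, including $p_0$, equal $1$. We omit the subscript $m$ when $m=n$. As in [2], formula (1.2) is the definition of the evacuation $\mathbf S$. For its agreement with the definition by slides, see [5] and [6].

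A superscript $\mathbf D$ or $\mathbf S$ denotes the subset of fixed points. For $\beta'$ and $\beta$ as in Theorem 0.1, let
$$\widehat\beta=(\dots,\beta_2,\beta_2,\beta_1,\beta_1)$$
have $n$ coordinates, so that $\beta_{\lceil n/2\rceil}$ occurs just once if $n$ is odd.

**Proposition 1.1.** *The domino tableaux of shape $\lambda$ and weight $\beta'$ are naturally identified with the elements of $\mathrm{Tab}_\lambda^{\mathbf D}(\widehat\beta)$.*

This is a matter of unwinding the definitions, which we do in the Appendix. Theorem 0.1 is therefore a consequence of the main theorem:

**Theorem 1.2.** *For every $n\ge1$, the map $\mathbf P$ restricts to a bijection $\mathrm{Tab}_n^{\mathbf D}\to\mathrm{Tab}_n^{\mathbf S}$. For all $\lambda$ and $\beta'$ it restricts to a bijection*
$$\mathrm{Tab}_\lambda^{\mathbf D}(\widehat\beta)\longrightarrow \mathrm{Tab}_\lambda^{\mathbf S}(\beta).$$

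**Lemma 1.3.** *$\mathbf S_m\mathbf P_m=\mathbf P_m\mathbf D_m$ for $1\le m\le n$.*

*Proof.* In $\mathbf P_m=(p_{m-2}t_{m-1})(p_{m-4}t_{m-3})\cdots$, each displayed $t_j$ is followed only by letters of index at most $j-2$. It can therefore be moved to the right end. Since $\mathbf D_m^2=1$, this gives
$$\mathbf P_m=\mathbf P_{m-1}\mathbf D_m,\qquad\text{or equivalently}\qquad \mathbf P_m\mathbf D_m=\mathbf P_{m-1}. \tag{1.3}$$
For $m=1$ the lemma reads $1=1$. For $m\ge2$, induction and (1.3) give $\mathbf S_{m-1}\mathbf P_{m-1}=\mathbf P_{m-2}$, so
$$\mathbf S_m\mathbf P_m=(p_{m-1}\mathbf S_{m-1})(\mathbf P_{m-1}\mathbf D_m)=p_{m-1}\mathbf P_{m-2}\mathbf D_m=\mathbf P_m\mathbf D_m.\qquad\square$$

*Proof of Theorem 1.2.* The map $\mathbf P$ is a shape-preserving bijection of $\mathrm{Tab}_n$. By Lemma 1.3, $\mathbf S$ fixes $\mathbf P(T)$ exactly when $\mathbf D$ fixes $T$.

On weights, $p_i$ moves coordinate $i+1$ to the front and keeps the others in order. Hence $\mathbf P$ moves $\dots,\alpha_{n-2},\alpha_n$ to the front in turn:
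$$(\alpha_1,\dots,\alpha_n)\longmapsto(\alpha_n,\alpha_{n-2},\dots,\alpha_{n-3},\alpha_{n-1}).$$
The result is $\beta$ exactly when $\alpha=\widehat\beta$. $\square$

**Example.** Let $n=4$ and $\beta'=(1,2)$. The tableau on the left encodes two vertical dominoes followed by a horizontal one. Its image under $\mathbf P=t_1t_2t_3t_1$ is self-evacuating:
$$\begin{matrix}1&1&3&4\\2&2\end{matrix}\quad\longmapsto\quad\begin{matrix}1&2&2&4\\3&3\end{matrix}$$

**Remark.** Lemma 1.3 shows that $\mathbf S_m$ is conjugate to $\mathbf D_m$. Together with (1.3), this yields
$$\mathbf S_m^2=1,\qquad \mathbf P_m=\mathbf S_m\mathbf P_{m-1}. \tag{1.4}$$
The idea of deriving $\mathbf S_m^2=1$ from (1.1) alone goes back to Haiman and to Malvenuto and Reutenauer; see [10, §2].

We turn to the group action.

**Theorem 1.4.** *The group $\mathfrak S_{\lfloor n/2\rfloor}$ acts faithfully on $\mathrm{Tab}_n^{\mathbf D}$, keeping the shape fixed and permuting $\beta_1,\dots,\beta_{\lfloor n/2\rfloor}$.*

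The construction uses the Lascoux–Schützenberger involutions [8], in the form given in [6]:
$$s_i=\mathbf S_{i+1}t_1\mathbf S_{i+1}\qquad(1\le i<n). \tag{1.5}$$
(Formula (1.7) of [2] has $\mathbf S_i$ here; the indexing (1.2) requires $\mathbf S_{i+1}$.) Since $\mathbf S_{i+1}$ reverses the first $i+1$ coordinates of the weight, $s_i$ exchanges coordinates $i$ and $i+1$. We quote two known facts about ordinary tableaux. They are also taken as known in [2], and they played no part in Theorem 1.2.

**Theorem 1.5.**

(a) ([6], [8]) *The assignment $(i,i+1)\mapsto s_i$ defines an action of $\mathfrak S_n$ on $\mathrm{Tab}_n$.*

(b) ([3], [6]) *$s_it_j=t_js_i$ whenever $|i-j|>1$.*

In (b), the case $j>i+1$ follows from (1.1). The case $j<i-1$ is [3, Theorem 1.6], where $s_i$ is written $q_{[i,i+1]}$.

Following [2], set
$$\sigma_i=t_is_{i-1}s_{i+1}t_i\qquad(2\le i\le n-2).$$
The action in Theorem 1.4 is given by $(k,k+1)\mapsto\sigma_{n-2k}$.

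**Theorem 1.6.**

(a) *$\sigma_i$ commutes with $\mathbf D$ exactly when $n-i$ is even.*

(b) *Each $\sigma_i$ is an involution. The product $\sigma_i\sigma_j$ has order $3$ if $|i-j|\in\{1,2\}$, order $6$ if $|i-j|=3$, and order $2$ if $|i-j|>3$.*

The remark after Theorem 1.6 in [2] conjectures that these relations present the group $\Sigma_n$ generated by the $\sigma_i$. Our proof determines this group.

**Corollary 1.7.** *For $n\ge4$, the group $\Sigma_n$ is isomorphic to the group of even permutations in $\mathfrak S_{\lceil n/2\rceil}\times\mathfrak S_{\lfloor n/2\rfloor}\subset\mathfrak S_n$. For $n\ge6$, the relations of Theorem 1.6(b) do not present it.*

The last theorem describes the action after it is carried by $\mathbf P$ to self-evacuating tableaux.

**Theorem 1.8.** *$\mathbf P\sigma_{n-2k}\mathbf P^{-1}=s_ks_{n-k}$ for $1\le k<\lfloor n/2\rfloor$.*

## 2. Proofs of Theorems 1.4, 1.6, 1.8 and Corollary 1.7

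First note that
$$p_js_ip_j^{-1}=s_{i+1}\qquad(1\le i<j<n). \tag{2.1}$$
For $j=i+1$ this follows from (1.4), (1.5) and $\mathbf S_{i+2}=p_{i+1}\mathbf S_{i+1}$. For larger $j$, the additional letters of $p_j$ commute with $s_i$.

For $2\le i<n$, put $u_i=p_{i-1}^{-1}s_ip_{i-1}$. Theorem 1.5(b) and (2.1), respectively, give
$$u_i=t_{i-1}s_it_{i-1}\qquad\text{and}\qquad u_i=t_is_{i-1}t_i. \tag{2.2}$$
The identities (2.1) and (2.2) also appear in [2]. The simplification comes from writing
$$\sigma_i=u_iu_{i+1}$$
and treating the two factors separately.

**Lemma 2.1.** *Let $2\le i<n$. Then $\mathbf Pu_i\mathbf P^{-1}$ equals $s_{n-k}$ if $i=n-2k$, and equals $s_k$ if $i=n-2k+1$.*

*Proof.* We have $\mathbf P_i=(p_{i-2}\mathbf P_{i-2})\,t_{i-1}$. The bracket is a word in $t_1,\dots,t_{i-2}$, so it commutes with $s_i$. By (2.2) and then (1.4),
$$\mathbf P_iu_i\mathbf P_i^{-1}=s_i,\qquad \mathbf P_{i+1}u_i\mathbf P_{i+1}^{-1}=\mathbf S_{i+1}s_i\mathbf S_{i+1}=t_1=s_1.$$
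By (2.1), each passage from $\mathbf P_m$ to $\mathbf P_{m+2}=p_{m+1}\mathbf P_m$ raises the subscript of $s$ by one. If $i=n-2k$, it takes $k$ passages to get from $\mathbf P_i$ to $\mathbf P$, and we reach $s_{i+k}=s_{n-k}$. If $i=n-2k+1$, it takes $k-1$ passages from $\mathbf P_{i+1}$, and we reach $s_k$. $\square$

**Proof of Theorem 1.8.** Apply Lemma 2.1 to both factors of $\sigma_{n-2k}=u_{n-2k}u_{n-2k+1}$. The resulting $s_{n-k}$ and $s_k$ commute because $n-2k\ge2$. $\square$

**Proof of Theorem 1.6.** The action on weights defines a homomorphism
$$\rho:\langle t_1,\dots,t_{n-1}\rangle\to\mathfrak S_n,\qquad \rho(t_i)=\rho(s_i)=(i,i+1).$$
It is well defined because some one-row tableau has a weight with distinct coordinates. By Theorem 1.5(a), $\rho$ is injective on $W=\langle s_1,\dots,s_{n-1}\rangle$, hence also on $\mathbf P^{-1}W\mathbf P$. By Lemma 2.1, the latter group contains every $u_i$. We may therefore compute with the $u_i$ as with the transpositions
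$$\rho(u_i)=(i-1,i+1). \tag{2.3}$$

(b) The permutation $\rho(\sigma_i)=(i-1,i+1)(i,i+2)$ has order $2$. For $j>i$, the nontrivial cycles of $\rho(\sigma_i\sigma_j)$ have the following lengths, which give the stated orders.

| $j-i$ | $1$ | $2$ | $3$ | $\ge4$ |
|---|---|---|---|---|
| cycle lengths | $3$ | $3,3$ | $3,2,2$ | $2,2,2,2$ |

(a) If $n-i$ is even, then $t_{i-1}$ and $t_{i+1}$ are factors of $\mathbf D$, and its other factors commute with $s_i$. By (2.2),
$$\mathbf Du_i\mathbf D=t_{i+1}s_it_{i+1}=u_{i+1}.$$
So conjugation by $\mathbf D$ exchanges the commuting elements $u_i$ and $u_{i+1}$, and fixes their product $\sigma_i$.

If $n-i$ is odd, then $i\le n-3$ and $\rho(\mathbf D)$ exchanges $i+2$ with $i+3$. The permutation $\rho(\sigma_i)$ moves the first of these points and fixes the second, so it does not commute with $\rho(\mathbf D)$. $\square$

**Proof of Theorem 1.4.** By Theorem 1.6, the maps $\sigma_{n-2k}$ with $1\le k<\lfloor n/2\rfloor$ preserve $\mathrm{Tab}_n^{\mathbf D}$ and satisfy the Coxeter relations of $\mathfrak S_{\lfloor n/2\rfloor}$. They preserve shapes. By (2.3), $\sigma_{n-2k}$ exchanges the pairs $(\beta_k,\beta_k)$ and $(\beta_{k+1},\beta_{k+1})$ in $\widehat\beta$. A one-row domino tableau with distinct $\beta_k$ thus has trivial stabilizer, so the action is faithful. $\square$

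**Proof of Corollary 1.7.** The transpositions (2.3) generate the group of permutations of $\{1,\dots,n\}$ that preserve the set of odd numbers. This group is $\mathfrak S_{\lceil n/2\rceil}\times\mathfrak S_{\lfloor n/2\rfloor}$. Since $u_iu_j=\sigma_i\sigma_{i+1}\cdots\sigma_{j-1}$ for $i<j$, the group $\Sigma_n$ consists of all products of an even number of the $u_i$. These correspond to the even permutations.

In particular, $\Sigma_n$ is finite. For $n\ge6$, the Coxeter group defined by Theorem 1.6(b) is infinite, because its generators indexed by $2,3,4$ generate a parabolic subgroup of affine type $\widetilde A_2$. $\square$

## 3. Appendix. Bender–Knuth involutions and dominoes

We regard $T\in\mathrm{Tab}_n$ as the chain of Young diagrams $\emptyset=\Lambda_0\subseteq\Lambda_1\subseteq\dots\subseteq\Lambda_n$, where $\Lambda_i$ consists of the boxes with entry at most $i$. The only condition on the chain is that each $\Lambda_i/\Lambda_{i-1}$ has at most one box in each column. The shape is $\Lambda_n$, and the weight has coordinates $|\Lambda_i/\Lambda_{i-1}|$.

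Consider the semi-standard fillings of a skew diagram $\theta=\nu/\mu$ by two letters $a<b$. There are none unless each column has at most two boxes, so assume this. Call a box *free* if it is alone in its column.

A box of $\theta$ in row $k$ and column $c$ has a box of $\theta$ below it exactly when $c\le\nu_{k+1}$. It has one above it exactly when $k>1$ and $c>\mu_{k-1}$. So each row consists, from left to right, of boxes forced to contain $a$, an interval of free boxes, and boxes forced to contain $b$. A filling is therefore an independent choice of a word $a^lb^r$ on each free interval.

Let $t$ replace each such word $a^lb^r$ by $a^rb^l$. This is an involution which exchanges the total numbers of $a$'s and $b$'s. The *Bender–Knuth involution* $t_i$ [1] applies $t$ to the entries $i$ and $i+1$ of a tableau. It alters only $\Lambda_i$, in a way that depends only on $\Lambda_{i-1},\Lambda_i,\Lambda_{i+1}$. This gives (1.1).

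A *domino strip* is a skew diagram that can be tiled by dominoes so that each column meets at most one domino. Let $\varepsilon\in\{0,1\}$ have the parity of $n$. A *(semi-standard) domino tableau* of shape $\lambda$ is a chain
$$\Lambda_\varepsilon\subseteq\Lambda_{\varepsilon+2}\subseteq\dots\subseteq\Lambda_n=\lambda$$
whose successive differences are domino strips. Here $\Lambda_0$ is empty if $n$ is even, and $\Lambda_1$ has at most one row if $n$ is odd. Its *weight* $\beta'$ is indexed from the outside in: $\beta_k$ is the number of dominoes in $\Lambda_{n-2k+2}/\Lambda_{n-2k}$ for $k\le n/2$, and $\beta_{(n+1)/2}=|\Lambda_1|$ if $n$ is odd.

**Lemma A1.** *A skew diagram has a two-letter filling fixed by $t$ if and only if it is a domino strip. In that case the filling and the tiling are unique, and each letter occurs as many times as there are dominoes.*

*Proof.* Both conditions say that no column has more than two boxes and that every free interval has even length. Indeed, a fixed filling must read $a^lb^l$ on each free interval. A tiling must cover each two-box column by a vertical domino and each free interval by horizontal dominoes. These descriptions also give the uniqueness and the count. $\square$

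**Proof of Proposition 1.1.** The factors $t_{n-1},t_{n-3},\dots$ of $\mathbf D$ act on disjoint pairs of letters. Hence $\mathbf D$ fixes $T$ exactly when each of them does. By Lemma A1, keeping only the diagrams $\Lambda_j$ with $j\equiv n\pmod 2$ is a bijection from $\mathrm{Tab}_n^{\mathbf D}$ onto the domino tableaux. It preserves the shape and takes weight $\widehat\beta$ to weight $\beta'$. $\square$
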